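\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On $p$-groups with an element commuting with finitely many of its conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $p$-group for an odd prime $p$. Suppose that an element of order $p$ generates a finite subgroup with each of its conjugates and commutes with only finitely many of them. We prove that its normal closure is hypercentral and that $G$ has nontrivial center. Together with Strunkov's theorem for $p=2$, this gives a positive answer to Question~11.95 from the Kourovka notebook.
\end{abstract}

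\section*{Introduction}

The following classical result recovers the normal closure of an element from the subgroups generated by two of its conjugates.
\medskip

\noindent\textbf{The Baer--Suzuki theorem}~\cite{Baer,AL}
\emph{If an element of a finite group generates a $p$-group with each of its conjugates, then its normal closure is a $p$-group.}
\medskip

In an infinite group one would like to conclude that the normal closure is locally finite. Golod's groups~\cite{Go} show that this fails even for $p$-groups whose two-generator subgroups are all finite, so an extra hypothesis is needed. Traditionally it is imposed on the centralizer. Extending work of Shunkov~\cite{Sh}, Sozutov~\cite{So} proved that if $a$ is an Engel element, all subgroups $\gen{a,a^g}$ are finite, and $C_G(a)$ satisfies the minimal condition, then the normal closure of $a$ is a Chernikov group.

Strunkov found that for involutions it can be enough to restrict the conjugates lying in the centralizer.

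\begin{proposition}[{\cite[Theorem~2]{St}}]\label{strunkov}
A $2$-group in which some involution commutes with only finitely many of its conjugates has nontrivial center.
\end{proposition}

Two involutions of a $2$-group always generate a finite dihedral group. In 1990 Strunkov asked in the Kourovka notebook~\cite{Kour} whether finiteness of such subgroups is all that is needed for other primes.
\medskip

\noindent\textbf{Question 11.96's neighbor, Question 11.95.}
\emph{Suppose that a $p$-group $G$ contains an element $a$ of order $p$ such that $\gen{a,a^g}$ is finite for every $g\in G$ and the set $C_G(a)\cap a^G$ is finite. Must $G$ have nontrivial center?}
\medskip

The closest results known to us are due to Kislyakov. He showed that a connected component of the commuting graph on such a class generates a locally nilpotent subgroup~\cite{K1}, and that if $G$ is locally nilpotent, then the normal closure of $a$ has nontrivial center~\cite[Theorem~1]{K2}. We answer the question in full and also describe the normal closure.

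\begin{theorem}\label{main}
Let $p$ be an odd prime, let $G$ be a $p$-group, and let $a\in G$ have order $p$. Suppose that $\gen{a,a^g}$ is finite for every $g\in G$ and that $C_G(a)\cap a^G$ is finite. Then $A=\gen{a^G}$ is hypercentral, in particular locally finite, the subgroup $\gen{a^A}$ is Chernikov, and $A\cap Z(G)\neq1$.
\end{theorem}

For large $p$ the finiteness of $\gen{a,a^g}$ cannot be omitted, as Tarski monsters show~\cite{O}. Unlike in Sozutov's theorem, $A$ need not be Chernikov. Indeed, take an infinite $p$-group $Q$ and write $Q\setminus\{1\}=P\sqcup P^{-1}$. Let $E$ be the group of class two and exponent $p$ with generators $e_q$, $q\in Q$, and a central element $z$, where $[e_q,e_{q'}]=z$ for $q^{-1}q'\in P$. In $G=E\rtimes Q$ the element $a=e_1$ commutes with exactly $p$ conjugates, and $A=E$. Modulo $z$ all conjugates of $a$ commute. Thus our hypothesis is not inherited by quotients, which is the main difficulty in the proof.

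We first describe the locally finite subgroups generated by conjugates of $a$, using the Chevalley--Warning theorem. To prove that $A$ is locally finite, we pass to a subgroup in which certain normalizers are under control. There we enlarge subgroups by one normalizing conjugate at a time, an idea which goes back to Baer~\cite{Baer} and to Alperin and Lyons~\cite{AL}. A pigeonhole argument then produces a central element.

Our argument depends on periodicity and on the order of $a$ being prime, so the following remains.
\medskip

\noindent\textbf{Open problem.}
\emph{Suppose that an element of an arbitrary group generates a nilpotent subgroup with each of its conjugates and commutes with only finitely many of them. Is its normal closure locally nilpotent?}

\section*{Proof}

All groups below are $p$-groups, possibly infinite, and $p$ is odd. We write $[x,y]=x^{-1}x^y$. For an abelian group $V$ we put $V[m]=\{v\in V: v^m=1\}$ and denote the largest divisible subgroup by $V^\circ$. A \emph{torus} is a divisible abelian group of finite rank, so a Chernikov group $T$ is a finite extension of a torus $T^\circ$. A group $Q$ acts \emph{nilpotently} on $V$ if $[V,Q,\dots,Q]=1$ for some number of copies of $Q$. The largest locally finite normal subgroup of $H$ is $\Rad(H)$. It contains $\Rad(S)$ for every subnormal subgroup $S$.

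We use the following known facts; see~\cite{KW,R} for the first four.

\begin{enumerate}
\item[(F1)] A $p$-group $P$ of automorphisms of a torus $R$ is finite and acts faithfully on $R[p]$. Moreover, $R=[R,P]\,C_R(P)^\circ$, and $[R,P]=[R,P,P]$ is a torus with finitely many $P$-fixed elements.
\item[(F2)] A $p$-group of automorphisms of a Chernikov group $T$ is Chernikov. If it contains the inner automorphisms induced by $T^\circ$, they form a subgroup of finite index, since $H^1(T/T^\circ,T^\circ)$ is finite.
\item[(F3)] A group generated by elements of order at most $m$ has exponent bounded in terms of $m$ and the index of its center, if this index is finite. If the group is nilpotent, the exponent is bounded in terms of $m$ and the class.
\item[(F4)] A group of automorphisms acting trivially on the factors of a normal series of length $k+1$ is nilpotent of class at most $k$. An extension of a nilpotent group $X$ of finite exponent by a finite group $P$ is nilpotent, of class bounded in terms of $X$ and $|P|$~\cite{Bau}.
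\item[(F5)] If $W$ is a maximal elementary abelian normal subgroup of a finite group $P$, then all elements of order $p$ of $M=C_P(W)$ lie in $W$~\cite{Al}. The property that all elements of order $p$ are central passes from $M$ to $M/\Omega_1(M)$~\cite{Bu}. Consequently, $x\mapsto x^{p^{t-1}}$ embeds $\Omega_t(M)/\Omega_{t-1}(M)$ in $W$ as a $P$-module.
\item[(F6)] A Chernikov group $T$ generated by a set of elements of order $p$ is the normal closure of a finite subset. (Choose a subset generating $T$ modulo $T^\circ$. The quotient by its normal closure is divisible and of exponent dividing $p$.)
\end{enumerate}

Let $G$ and $a$ be as in Theorem~\ref{main}. We call the conjugates of $a$ \emph{points}. Put $n=|C_G(a)\cap a^G|$ and $r=(p-1)n$.

Suppose that an element $d$ of order $p$ acts on an abelian group $V$ and that $1+d+\dots+d^{p-1}$ annihilates $V$. This holds for groups of the form $[U,d]$ with $U$ abelian, and whenever $V$ is generated by elements $v$ with $(dv)^p=1$. Then $V$ is a $\mathbb Z[\zeta]$-module, where $\zeta$ is a primitive $p$-th root of unity. We write $\pi=d-1$, so that $p$ is a unit times $\pi^{p-1}$. Hence the rank of $V$ is at most $p-1$ times the rank of $C_V(d)$, and $V^\circ=[V^\circ,d]$.

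\begin{lemma}\label{basic}
Let $d$ be a point.

\emph{(a)} If $d$ normalizes an abelian subgroup $V$, then $d^V=d[V,d]$, the element $d$ fixes at most $n$ elements of $[V,d]$, and $[V,d]$ has rank at most $r$.

\emph{(b)} If $d$ normalizes a subgroup $N$ and $R=[R,d]\neq1$ is a torus in $Z(N)$, then the image of $d$ in $N\gen d/R$ commutes with fewer than $n$ of its conjugates.
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), let $c\in d^N$ and $d^c=ds$ with $s\in R$. Since $c$ acts on $R$ as $d$ does, $cR=c^R$. For $t\in R$ we have $d^{ct}=d[d,t]s$, so $ct$ commutes with $d$ for exactly $|C_R(d)|\geq p$ values of $t$.
\end{proof}

\medskip
\noindent\textbf{Locally finite subgroups.} We begin with nilpotent groups.

\begin{lemma}\label{cw}
Let $H$ be nilpotent of class $k$, and let $b\in H$ be an element of order $p$ commuting with at most $n$ of its conjugates. Then $|b^H|$ is bounded in terms of $p$, $k$ and $n$.
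\end{lemma}

\begin{proof}
We may assume that $H$ is finite. The group $L=\gen{b^H}$ has bounded exponent by (F3). So does $H/C_H(L)$, which stabilizes a series of length $k$ in $L$. Replacing $H$ by $L\rtimes H/C_H(L)$, whose class is at most $k$, we may assume that $H$ has bounded exponent. By the Jennings--Lazard formula for dimension subgroups~\cite[Chapter~11]{DDMS}, $H$ then embeds in the units of $\mathbb F_pH/J^m$, where $J$ is the augmentation ideal and $m$ is bounded.

Let $Z_i=Z_i(H)$. Assuming $|b^{Z_i}|\leq s$, we bound $|b^{Z_{i+1}}|=p^t$. Choose a chain of subgroups from $C_{Z_{i+1}}(b)$ to $Z_{i+1}$ with steps of index $p$, and let $y_j$ be a new element at step $j$. For $\varepsilon\in\{0,1\}^t$ put $y=y_1^{\varepsilon_1}\cdots y_t^{\varepsilon_t}$. The $2^t$ conjugates $b^y$ are distinct.

Since $b^{b^y}=b^{[b,y]}\in b^{Z_i}$, the element $b^{b^y}-b$ lies in a fixed subspace of $\mathbb F_pH/J^m$ of dimension at most $s$. It is a polynomial in $\varepsilon$ of degree less than $m$, because $y_j^{\pm\varepsilon_j}=1+\varepsilon_j(y_j^{\pm1}-1)$. Thus the condition $[b,b^y]=1$ is given by at most $s$ equations over $\mathbb F_p$ of degree less than $m$, and $\varepsilon=0$ is a solution. Substitute $\varepsilon_j=x_j^{p-1}$. By the Chevalley--Warning theorem, every set of $(p-1)ms+1$ variables supports a nonzero solution. There cannot be $n$ disjoint such sets, so $t$ is bounded.
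\end{proof}

\begin{lemma}\label{nilp}
If a point $d$ normalizes a nilpotent subgroup $X$, then $d$ has finitely many $X$-conjugates modulo the torus $R=[Z(X)^\circ,d]$.
\end{lemma}

\begin{proof}
Since $X$ is periodic, $\Hom(X,B)$ has no nontrivial divisible subgroups for any abelian group $B$. Hence $Z(X/R)^\circ=Z(X)^\circ/R$. By Lemma~\ref{basic}(b) we may pass to $X\gen d/R$ and assume that $d$ centralizes $Z(X)^\circ$. By Lemma~\ref{cw} it suffices to show that $X\gen d$ is nilpotent.

Let $Z_i=Z_i(X)$, assume that $Z_i\gen d$ is nilpotent, and put $V=Z_{i+1}/Z_i$. Let $Y/Z_i$ consist of all $v\in V$ with $[v,d,d]=1$. Then $Y\gen d$ is nilpotent, so $d^Y$ is finite. Therefore $d$ has finitely many fixed elements in $[V,d]$, and $[V,d]$ is Chernikov. Its maximal torus lies in $[V^\circ,d]$. This group is trivial for $i=0$ by assumption, and for $i>0$ because $V$ embeds in $\Hom(X,Z_i/Z_{i-1})$. So $[V,d]$ is finite, and $Z_{i+1}\gen d$ is nilpotent.
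\end{proof}

\begin{lemma}\label{linear}
Let $\Gamma$ be generated by a normal subset $S$ and act on an $\mathbb F_p$-space $E$, with $\dim E(g-1)\leq k$ for all $g\in S$.

\emph{(a)} If $g\in S$ and $Q=\gen{g^\Gamma}$, then $[E,Q,\dots,Q]=0$ with $k+1$ copies of $Q$.

\emph{(b)} Suppose that $E$ is spanned by a $\Gamma$-orbit $\Omega$, and that the orbits of all subgroups $\gen{g^\Gamma}$, $g\in S$, on $\Omega$ have size at most $s$. Then $\Gamma$ acts nilpotently on $E$.
\end{lemma}

\begin{proof}
A finite subset of $S$ generates a finite $p$-group $P$ of operators, and it suffices to work with such groups and their finite-dimensional submodules.

(a) Take a composition series $E=E_0>E_1>\cdots$ for $P$. There are at most $k$ indices $i$ for which $E(g-1)$ meets $E_i\setminus E_{i+1}$, and they are the same for all $P$-conjugates of $g$. If $v(g_1-1)\cdots(g_{k+1}-1)\neq0$ for conjugates $g_j$ of $g$, then the partial products yield $k+1$ different such indices, a contradiction.

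(b) Let $b\in\Omega$, let $J$ be the augmentation ideal of $\mathbb F_pP$, and put $E_i=bJ^i$, with $E_0=b\,\mathbb F_pP$. A generator $g\in S$ of $P$ gives an operator $\hat g$ of degree one and rank at most $k$ on $\bigoplus E_i/E_{i+1}$, induced by $g-1$. By a commutator we mean an operator $\hat g$ or, recursively, $[\hat g,x]=\hat gx-x\hat g$ with $x$ a commutator. A commutator has rank at most $2k$, so it is nonzero on at most $2k$ homogeneous components. A commutator of degree $m$ is induced by $h-1$, where $h\in\gamma_m(P)$ is the corresponding group commutator.

Suppose that $b\hat g_1\cdots\hat g_\ell\neq0$, and let $2\leq j\leq\ell$. Start with $x=\hat g_j$ and move it to the left. If $b\hat g_1\cdots\hat g_ix\neq0$, then either $b\hat g_1\cdots\hat g_{i-1}x\neq0$ and we keep $x$, or $b\hat g_1\cdots\hat g_{i-1}[\hat g_i,x]\neq0$ and we replace $x$ by $[\hat g_i,x]$. We cannot keep $x$ for $2k$ consecutive steps. So we end with a commutator $x$ of degree $m$ such that
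\[ b\hat g_1x\neq0,\qquad \frac{j-2}{2k}\leq m<j. \]
If $\ell$ is large in terms of $k$ and $s$, then varying $j$ gives at least $k+s$ different degrees $m$. For at least $s$ of them $\hat g_1$ vanishes on $E_m/E_{m+1}$, and then $b[\hat g_1,x]\neq0$. For each of these $m$ there is $h\in\gen{g_1^P}$ with $bh-b\in E_{m+1}\setminus E_{m+2}$. Together with $b$ this gives $s+1$ elements in one orbit of $\gen{g_1^\Gamma}$, a contradiction. Hence $bJ^\ell=0$ for some $\ell$ independent of $b$ and $P$.
\end{proof}

\begin{lemma}\label{orbit}
Let $b\in\Gamma$ be an element of order $p$ commuting with at most $n$ of its conjugates, and let $L=\gen{b^\Gamma}$ be nilpotent. If $\Gamma$ is generated by a normal set of elements whose centralizers in $L$ have bounded index, then $b^\Gamma$ is finite.
\end{lemma}

\begin{proof}
The group $E=L/L'$ is elementary abelian. Suppose that $Q\leq\Gamma$ acts nilpotently on $E$, in $k$ steps. The lower central factors of $L$ are quotients of tensor powers of $E$. So by (F4) the group $L\rtimes Q/C_Q(L)$ is nilpotent, of class bounded in terms of $k$ and $L$. By Lemma~\ref{cw}, the orbits of $Q$ on $b^\Gamma$ have size bounded in the same terms. Lemma~\ref{linear}(a) allows us to apply this to the normal closures of the generators. Then Lemma~\ref{linear}(b) allows us to apply it to $Q=\Gamma$.
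\end{proof}

\begin{lemma}\label{torus}
Let $\Lambda$ be generated by points and normalize a divisible abelian subgroup $\Delta$. Then $[\Delta,\gen{d^\Lambda}]$ is a torus for every point $d\in\Lambda$.
\end{lemma}

\begin{proof}
Let $P$ be generated by points $d=d_1,\dots,d_m$ of $\Lambda$. By Lemma~\ref{basic}(a), $S=\prod[\Delta,d_i]$ is a $P$-invariant torus, and $[S,d_i]=[\Delta,d_i]$. The group $P$ acts as a finite $p$-group on $\Hom(S,\mathbb Q_p/\mathbb Z_p)\otimes\overline{\mathbb Q}_p$, and each $d_i-1$ has rank at most $r$ there.

A nonlinear irreducible summand is induced from a normal subgroup of index $p$. Some $d_i$ permutes its $p$ blocks cyclically, so the summand has dimension at most $2r$. Since $d$ acts nontrivially on at most $r$ summands, $[\Delta,\gen{d^P}]=[S,\gen{d^P}]$ has rank at most $2r^2$. This bound does not depend on $P$.
\end{proof}

\begin{proposition}\label{lf}
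Let $\Lambda$ be generated by points and let $d\in\Lambda$ be a point. If $L=\gen{d^\Lambda}$ is locally finite, then it is Chernikov. Every locally finite subgroup generated by points is hypercentral.
\end{proposition}

\begin{proof}
\emph{Step 1. If $\Lambda$ is locally finite, then $L$ is hypercentral.} Let $P\leq\Lambda$ be a finite subgroup generated by points and containing $d$. Put $Q=\gen{d^P}$ and take $W$ and $M$ as in (F5). By Lemmas~\ref{basic}(a) and~\ref{linear}(a), $Q$ acts nilpotently on $W$ in $r+1$ steps, so $\gamma_{r+1}(Q)\leq M$. By (F5), an element of order $p^t$ of $\gamma_{r+1}(Q)$ lies in $Z_{t(r+1)}(Q)$. As $P$ is arbitrary, $\gamma_{r+1}(L)\leq Z_\omega(L)$.

\emph{Step 2. If $L$ is hypercentral, then it is Chernikov.} Let $V$ be maximal among the abelian subgroups of $L$ normal in $\Lambda$. By Lemma~\ref{torus}, $R=[V^\circ,L]$ is a torus, so $X=C_L(R)$ has finite index in $L$.

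We claim that $X$ is nilpotent. The group $[V,d]$ is Chernikov with maximal torus $[V^\circ,d]$, so $[V,L]\leq R\,V[p^j]$ for some $j$. By Lemma~\ref{linear}(a), $L$ acts nilpotently on $V[p]$, hence on $V[p^j]$. Thus $X$ acts nilpotently on $V$, and $X/Z$ is nilpotent, where $Z=C_L(V)$.

To treat $Z/V$ we argue as in Thompson's construction of a critical subgroup. Let $Y/V=(Z(L/V)\cap Z/V)[p]$. Maximality of $V$ gives $Z(Y)=V$. It follows that $C_Z(Y)=V$, since otherwise the normal subgroup $C_Z(Y)/V$ of the hypercentral group $L/V$ would meet $Y/V$ nontrivially. So commutation embeds $Z/V$ in $\Hom(Y/V,V[p])$, on which $L$ acts nilpotently. The claim follows.

Maximality of $V$ also gives $Z(X)\leq V$, so $[X,d]R/R$ is finite by Lemma~\ref{nilp}. Its $\Lambda$-conjugates generate the nilpotent group $[X,L]R/R$, which therefore has finite exponent. So does $L/[X,L]$, by (F3). Hence $X/R$ has finite exponent.

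By (F4), $L/R$ is nilpotent. Likewise, for a point $e\in\Lambda$ the group $X\gen e/[R,e]$ is nilpotent of class bounded independently of $e$. By Lemmas~\ref{basic}(b) and~\ref{cw}, the centralizers in $L/R$ of the points of $\Lambda$ have bounded index.

Let $\Gamma=C_\Lambda(R)\gen d$ and $R_d=[R,d]$. As $\Gamma$ has finite index in $\Lambda$, for some $t$ it is generated by those of its elements which are products of at most $t$ points of $\Lambda$. The subgroup $R/R_d$ is central in $\Gamma/R_d$, so the image $L_1$ of $\gen{d^\Gamma}$ in $\Gamma/R_d$ is nilpotent. It has finite exponent by (F3), and so meets $R/R_d$ in a finite subgroup. Thus our generators of $\Gamma$ have centralizers of bounded index in $L_1$. By Lemmas~\ref{basic}(b) and~\ref{orbit}, $d^\Gamma$ is finite modulo $R$. Hence so is $d^\Lambda$, and $L/R$ is finite.

\emph{Step 3.} By Steps 1 and 2, a locally finite subgroup generated by points is a product of Chernikov normal subgroups. So every nontrivial quotient of it has a minimal normal subgroup, which is central by local nilpotency. This proves the second assertion. The first follows by applying the second to $L$ and using Step~2.
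\end{proof}

\medskip
\noindent\textbf{Reduction to wild triples.} We now prove that $A$ is locally finite. Suppose not, and choose a counterexample $(G,a)$ with $n$ as small as possible.

\begin{lemma}\label{rad}
Let $H\trianglelefteq\Gamma$ with $\Gamma/H$ locally finite, and let $d\in\Gamma$. If $\gen{d^H}$ is locally finite, then $d\in\Rad(\Gamma)$.
\end{lemma}

\begin{proof}
We have $[H,d]\leq\Rad(H)\leq\Rad(\Gamma)$. Modulo $\Rad(\Gamma)$ the group $\gen{d^\Gamma}$ centralizes $H$, so it is an extension of a periodic abelian group by a locally finite group.
\end{proof}

\begin{lemma}\label{notorus}
Let $c$ be a point in a subgroup $\Lambda$. If $\Rad(\Lambda)$ contains a torus $R=[R,c]\neq1$, then $c\in\Rad(\Lambda)$.
\end{lemma}

\begin{proof}
For $g,h\in\Lambda$ the points in $(cR)^g\cup(cR)^h$ generate a subgroup $B$ of $\Rad(\Lambda)\gen{c^g,c^h}$, so $B$ is locally finite. By Proposition~\ref{lf}, $R^g$ lies in a normal torus of $B$, which $R^h$ centralizes by (F1). Thus $\Delta=\gen{R^\Lambda}$ is divisible abelian.

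Put $\Lambda_1=\gen{c^\Lambda}$. By Lemma~\ref{torus}, $[\Delta,\gen{c^{\Lambda_1}}]$ is a normal torus of $\Lambda_1$ containing $R$. Its centralizer $H$ in $\Lambda_1$ has finite index, and $R\leq Z(H)$. By Lemma~\ref{basic}(b) and the minimality of $n$, the group $\gen{c^H}$ is locally finite. Lemma~\ref{rad} gives $c\in\Rad(\Lambda_1)\leq\Rad(\Lambda)$.
\end{proof}

Let $c$ be a point, let $N$ be a subgroup normalized by $c$, and let $K$ be a finite $c$-invariant subgroup of $Z(N)$. We call $(N,c,K)$ a \emph{wild triple} if
\begin{enumerate}
\item[(W1)] $K$ has generators $u_1,\dots,u_m$ such that $c\prod_{i\in S}u_i$ is a point for every $S\subseteq\{1,\dots,m\}$;
\item[(W2)] $c\notin\Rad(N\gen c)$.
\end{enumerate}
For example, $(G,a,1)$ is wild. By (W1), $K$ is a $\mathbb Z[\zeta]$-module.

The rank of $K$ is bounded. Indeed, choose a basis of $K/\pi K$ among the $u_i$, and suppose that it has at least $n^2$ elements. By Lemma~\ref{basic}(a), $|\pi K:\pi^2K|\leq n$. Any $n$ elements of an abelian group of order at most $n$ have a nonempty subfamily with zero sum. So there are $n$ disjoint nonempty subsets of the basis whose sums $v$ satisfy $\pi v=\pi^2t$ for some $t\in K$. The point $(cv)^t=c(v-\pi t)$ commutes with $c$. These $n$ points and $c$ are distinct modulo $\pi K$, a contradiction. Thus $K$ has rank less than $(p-1)n^2$.

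Call a wild triple \emph{maximal} if $K$ has the largest possible rank. Given a wild triple, we always write
\[ \Lambda=N\gen c,\qquad C=c^N=c^\Lambda. \]
All elements of $C$ act on $K$ in the same way and lie in one coset of $N$, and any of them may replace $c$ in the triple.

An \emph{edge} is a pair $(d,u)$ such that $d,du\in C$, $u\notin K$ and $[u,d]\in K$. For an edge, the triple $(C_N(u),d,K\gen u)$ satisfies all the conditions above except possibly (W2). In particular, $K\gen u$ is a $\mathbb Z[\zeta]$-module and $u^p\in K$. An edge is an \emph{anchor} if $uK$ contains an element of order $p$, that is, if $K\gen u$ has larger rank than $K$.

Edges arise in two ways. Let $d\in C$.
\begin{enumerate}
\item[(E1)] Suppose that $d$ normalizes a locally finite subgroup $Y$ with $K\leq Y\leq\Lambda$ and acts nontrivially on $Y/K$. Taking repeated commutators with $d$, we find an edge $(d,[d,y])$ with $y\in Y$.
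\item[(E2)] Suppose that $R=[R,d]$ is a torus in $\Lambda$ and that $B\leq R$ is a $d$-invariant subgroup not contained in $K$. As $dR\subseteq C$, there is an edge $(d,v)$ with $v\in B$. For $B=R[p]$ it is an anchor.
\end{enumerate}

\begin{lemma}\label{anchor}
Let $(d,u)$ be an anchor of a maximal triple. If a Chernikov subgroup $X\leq\Lambda$ contains $u$ and is normalized by $d$, then $d\in\Rad(N_\Lambda(X))$.
\end{lemma}

\begin{proof}
By maximality, $(C_N(u),d,K\gen u)$ is not wild, so $\gen{d^{C_N(X)}}$ is locally finite. The quotient $N_\Lambda(X)/C_N(X)$ is locally finite by (F2), and Lemma~\ref{rad} applies.
\end{proof}

A maximal triple has \emph{type I} if $C\cap N_\Lambda(X)\subseteq\Rad(N_\Lambda(X))$ for every Chernikov subgroup $X\leq\Lambda$ meeting $C$. It has \emph{type II} if every edge is an anchor.

\begin{lemma}\label{types}
If some maximal triple is not of type I, then there is a maximal triple of type II.
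\end{lemma}

\begin{proof}
Let $X\leq\Lambda$ be Chernikov, let $d\in C\cap X$, and let $w\in C$ normalize $X$ with $w\notin\Rad(N_\Lambda(X))$. Put $H=C_N(X)$. By Lemma~\ref{rad}, $(HK,w,K)$ is a maximal wild triple.

Every edge of this triple is conjugate to an edge $(w,u)$, and $uK=vK$ for some $v=[w,h]$ with $h\in H$. Now $[v,w]\in K\cap H$ commutes with $d$. It therefore commutes with $w$, which acts on $K$ as $d$ does. So $\pi^2v=0$ in the $\mathbb Z[\zeta]$-module $K\gen v$. Since $p\geq3$, the element $v$ has order $p$.
\end{proof}

Fix a wild triple. A subgroup is \emph{good} if it is locally finite and generated by elements of $C$. Given a subgroup $M\leq\Lambda$ not containing $C$, we say that a good subgroup $I\leq M$ is \emph{leaking} if it is normalized by some element of $C\setminus M$.

\begin{lemma}\label{leak}
\emph{(a)} If $H$ is good and $H\nleq M$, then $\gen{C\cap H\cap M}$ is leaking.

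\emph{(b)} Every element of $C\cap M$ lies in a leaking subgroup.

\emph{(c)} Let $U$ be a locally finite normal subgroup of $\gen{C\cap M}$. If $I$ is leaking and $I'\cap U=I\cap U$ for all leaking $I'\geq I$, then $C\cap IU\subseteq I$.
\end{lemma}

\begin{proof}
If $J<H$ are good subgroups, then some element of $(C\cap H)\setminus J$ normalizes $J$. Indeed, $H$ is hypercentral by Proposition~\ref{lf}. In the ascending series $JZ_\alpha(H)$ take the first term containing an element of $C\setminus J$. This element normalizes the preceding term, and hence normalizes $C\cap J$. Part (a) follows.

Let $I$ be leaking and normalized by $x\in C\setminus M$, and let $f\in C\cap M$ normalize $I$. Since $\gen{f,x}$ is finite, $I\gen{f,x}$ is good. By (a), $\gen{I,f}$ lies in a leaking subgroup $I'$. Taking $I=1$ gives (b). If (c) fails, the first paragraph allows us to take $f\in IU\setminus I$, and then $I'\cap U>I\cap U$.
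\end{proof}

\medskip
\noindent\textbf{Triples with anchors.} This is the main step.

\begin{proposition}\label{key}
No maximal triple has type II, and a maximal triple of type I has no anchors.
\end{proposition}

\begin{proof}
Suppose that we are in one of two cases: (I) the triple has type I and has an anchor, which we may take to be $(c,u_0)$; (II) the triple has type II. Put $W_0=\gen{c,u_0}$ in case (I) and $W_0=\gen c$ in case (II).

\emph{Step 1. Choice of $M$.} For a good subgroup $H$ containing $c$ put $Y_H=\gen{c^H}K$. This group is Chernikov by Proposition~\ref{lf}. Say that $w\in C$ is \emph{active} on $Y=Y_H$ if it normalizes $Y$ and, in case (II), either lies in $Y$ or acts nontrivially on $Y/K$. Active elements lie in $\Rad(N_\Lambda(Y))$. In case (I) this is the definition of type I, and in case (II) it follows from (E1) and Lemma~\ref{anchor}.

Call a good Chernikov subgroup $W\geq W_0$ \emph{admissible} if it is generated by elements active on $Y_W$. The group $W_0$ is admissible. We claim the following.
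\begin{quote}
$(*)$ If $W$ is admissible and $H\geq W$ is good, then there is an admissible $W'$ with $W\leq W'\leq H$ and $Y_{W'}=Y_H$.
\end{quote}
Both $W$ and $H/C_H(Y_H/K)$ are Chernikov and are generated by elements active on $Y_H$, or by their images. By (F6), there is a finite set of active elements of $H$ whose normal closure $W'$ in $H$ contains $W$ and maps onto $H/C_H(Y_H/K)$. It is Chernikov by Proposition~\ref{lf}, and $Y_{W'}=Y_H$. This proves $(*)$.

The union $H$ of an ascending chain of admissible subgroups is good, so $Y_H$ is Chernikov. Hence there is an admissible $W_1$ such that $Y_W^\circ=Y_{W_1}^\circ$ for all admissible $W\geq W_1$. If $H$ is the union of a chain $W_1\leq W_2\leq\cdots$ of admissible subgroups, then $(*)$ gives $Y_H^\circ=Y_{W_1}^\circ$, so the chain $Y_{W_i}$ stabilizes. Using $(*)$ again, we obtain an admissible $W$ such that $Y_H=Y_W$ for every good $H\geq W$. Put $M=N_\Lambda(Y_W)$. Then
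\begin{equation}\label{over}
\text{every good subgroup containing $W$ lies in $M$.}
\end{equation}
If $C\subseteq M$, then $c\in\Rad(\gen C)\leq\Rad(\Lambda)$, contrary to (W2). So $C\not\subseteq M$. We shall find a leaking subgroup containing $W$.

Let $M_1=\gen{C\cap M}$ and $T=\gen{W^{M_1}}$. Since $W\leq\Rad(M)$, Proposition~\ref{lf} and (F6) show that $T$ is Chernikov. Put $R=T^\circ$. As $T$ is generated by points, (F3) gives $R=[R,T]$, so $C_R(T)$ is finite. Note that $R$ centralizes the finite normal subgroup $K$.

\emph{Step 2. In case \emph{(I)} there is an anchor $(e,u)$ with $e\in T$ and $u\in C_T(R)$.} If $u_0$ centralizes $R$, take $(c,u_0)$. Otherwise, note that $c$ and $cu_0$ commute in their action on $R$. One of them, say $e$, acts nontrivially on $[R,u_0]$. Put $R'=[R,u_0,e]$. By (F1), $u_0$ acts nontrivially on $R'[p]$. But $u_0\in N$ centralizes $K$, so $R'[p]\nleq K$, and (E2) gives the anchor.

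In case (II) put $e=c$ and $u=1$. In both cases let $q\geq p|K|$ be a power of $p$ with $u^q=1$. Let $V$ be generated by the elements of $C_T(R)$ of order dividing $q$. By (F3), $V$ is a finite normal subgroup of $M_1$. It contains $u$ and $R[q]$.

\emph{Step 3. Adjoining a torus.} Choose a leaking subgroup $I$ containing $e$ whose image in $\operatorname{Aut}(R)$ is as large as possible, and put $R_0=[R,I]$. Enlarging $I$ to another leaking subgroup changes neither this image nor $R_0$. We show that $I$ can be enlarged to contain $R_0$.

Take $m$ such that $[R[p^m],I]$ contains $R_0[pq|V|]$. Apply Lemma~\ref{leak}(c) to the finite group $U=V\,R[p^m]$. After enlarging $I$, we may assume that it contains $eu$ and all $d^y$ with $d\in C\cap I$ and $y\in R[p^m]$. Thus $u\in I$ and $R_0[pq|V|]\leq I$.

Let $x\in C\setminus M$ normalize $I$. The subgroups $V_i=(V\cap I)^{x^i}$ are normal in $I$. So
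\[ X=KV_0V_1\cdots V_{p-1} \]
is a finite subgroup normalized by $I$ and $x$, and it contains $u$ and $R_0[q]$. For $g\in V_i$ and $y\in R_0[p|V|]$ we have $[y,g]\in V_i\cap R_0$, whence $[y^{|V|},g]=[y,g]^{|V|}=1$. Thus $g$ centralizes $R_0[p]$, and hence $R_0$ by (F1). Therefore $R_0$ centralizes $X$.

We claim that $R_0\leq F$, where $F=\Rad(N_\Lambda(X))$. In case (II), let $d\in C\cap I$ with $[R,d]\neq1$. By (E2) there is an edge $(d,v)$ with $v\in[R,d]$, and it is an anchor. Since $v^p\in K$, we have $v\in R_0[q]\leq X$. By Lemma~\ref{anchor}, $d\in F$, so $[R,d]=[R,d,d]\leq F$. These subgroups generate $R_0$.

In case (I), Lemma~\ref{anchor} gives $e\in F$, so $R_1=[R_0,\gen{e^I}]\leq F$. By (F1), $R_0=R_1R_2$, where $R_2=C_{R_0}(\gen{e^I})^\circ$ is $I$-invariant. Suppose that $R'=[R_2,d]\neq1$ for some $d\in C\cap I$. Then $d$ acts nontrivially on $R'[p]$, while $e$ acts trivially. As $d$ and $e$ agree on $K$, we get $R'[p]\nleq K$. By (E2) and Lemma~\ref{anchor}, $d\in F$, so $R'\leq F$. Hence $R_0=[R_0,I]\leq R_1[R_2,I]\leq F$, and the claim is proved.

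It follows that $\gen{I,x,R_0}\leq FI\gen x$ is locally finite. It is good, because $d[R,d]\subseteq C$ for all $d\in C\cap I$. By Lemma~\ref{leak}(a) we may now assume that $R_0\leq I$.

\emph{Step 4. Conclusion.} We show that $|I'\cap T:R_0|$ is bounded as $I'$ ranges over the leaking subgroups containing $I$. Let bars denote images in $M_1/C_{M_1}(T)$. By (F2), $\overline R$ has finite index in $\overline{M_1}$. Since $[R,I']=R_0$, the subgroup $(\overline{I'}\cap\overline R)/\overline{R_0}$ is central and of bounded index in $\overline{I'}/\overline{R_0}$. By (F3) it has bounded exponent. It lies in a fixed torus, so it has bounded order. As $C_R(T)$ and $T/R$ are finite, the bound follows.

We may therefore assume that $I\cap T$ cannot be increased. By Lemma~\ref{leak}(c), $I$ contains $C\cap T$, and hence $W$. If $x\in C\setminus M$ normalizes $I$, then the good subgroup $I\gen x$ contradicts~\eqref{over}.
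\end{proof}

\medskip
\noindent\textbf{Triples without anchors.} By Lemma~\ref{types} and Proposition~\ref{key}, no maximal triple has an anchor. Let $(N,c,K)$ be a maximal triple. By (W2) there is $c'\in C\setminus cK$. Either $(c,c^{-1}c')$ is an edge, or (E1) applies to $\gen{c,c'}K$. In both cases we obtain an edge $(c,u)$. Put $U=K\gen u$, so that $|U:K|=p$.

We claim that $C$ normalizes $U$. Suppose not, and apply Lemma~\ref{leak} with $M=N_\Lambda(U)$. We get a leaking subgroup $I$ containing $c$ and $cu$. Let $x\in C\setminus M$ normalize $I$, and let $V$ be generated by the subgroups $U^{x^i}$. Each $U^{x^i}/K$ is a normal subgroup of order $p$ of $IK/K$, so $V/K$ is elementary abelian. Also $V\leq N$, so $K\leq Z(V)$. Hence $V'$ has exponent dividing $p$, and since $p$ is odd, $v\mapsto v^p$ is a homomorphism $V\to K$.

The element $y=[u,x][u,c]^{-1}$ satisfies
\[ y^p=[u^p,x][u^p,c]^{-1}=1, \]
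because $x$ and $c$ agree on $K$. As $U^x\neq U$, we have $[u,x]\notin K$. Let $w$ be the last term of the sequence $[u,x],[u,x,x],\dots$ lying outside $K$, and write $w=[v,x]$ with $v\in V$. Then $xw^{-1}=x^v\in C$, so $(x,w^{-1})$ is an edge. The coset $wK$ contains one of the elements $y,[y,x],[y,x,x],\dots$, and these have order dividing $p$. So this edge is an anchor, a contradiction. The claim follows.

Thus $U$ is normal in $L=\gen CK$, which is normal in $\Lambda$. The subgroup $N_1=C_{N\cap L}(U)$ is normal and of finite index in $L$, so $\Lambda_1=N_1\gen c$ is subnormal in $\Lambda$. In particular $c\notin\Rad(\Lambda_1)$, and $(N_1,c,U)$ is again a maximal wild triple.

Repeating the construction gives subnormal subgroups $\Lambda_i$ of $\Lambda$ and finite subgroups $K<K_1<K_2<\cdots$ with $K_i\trianglelefteq\Lambda_i$. The union of the $K_i$ lies in $\Rad(\Lambda)$. It is an infinite $\mathbb Z[\zeta]$-module of finite rank, so it contains a torus $R=[R,c]\neq1$. By Lemma~\ref{notorus}, $c\in\Rad(\Lambda)$, contrary to (W2). This proves that $A$ is locally finite.

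\medskip
\noindent\textbf{The center.} Now let $G$ be any group satisfying the hypotheses of the theorem. By what we have proved and Proposition~\ref{lf}, $A$ is hypercentral and $\gen{a^A}$ is Chernikov. Hence the set $S$ of elements of order $p$ in $Z(A)\cap\gen{a^A}$ is finite.

Let $g\in G$. If $a^g$ does not commute with $a$, then $\gen{a^A}\cap\gen{a^A}^g$ is a nontrivial normal subgroup of $A$. It meets $Z(A)$ nontrivially, so $S\cap S^g\neq\varnothing$. Therefore $G$ is covered by the finitely many sets
\[ \{g: a^g=b\},\quad b\in C_G(a)\cap a^G,\qquad\text{and}\qquad \{g: z^g=z'\},\quad z,z'\in S. \]
Each of them is empty or is a coset of the centralizer of a nontrivial element of $A$. By Neumann's lemma~\cite{N}, in a finite covering of a group by cosets one of the subgroups has finite index. So some nontrivial element of $A$ has finitely many conjugates in $G$. They generate a finite normal subgroup, on which the $p$-group $G$ has a nontrivial fixed element. Thus $A\cap Z(G)\neq1$. \qed

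\end{document}
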